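\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The unoriented angle criterion]{The angle criterion for unoriented pairs of planes with an arbitrary largest angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lawlor and Nance determined which pairs of oriented planes minimize area. For unoriented planes, the expected answer is that a pair minimizes area mod $2$ exactly when its characteristic angles $\alpha_1\le\dots\le\alpha_m$ add up to at least $\pi$.

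For each $m\ge13$ we prove this criterion on an open set of pairs that contains every pair with $\alpha_1=\dots=\alpha_{m-1}$. The largest angle is unrestricted and may be a right angle. For all pairs with $\alpha_{m-1}\le\pi/24$, we prove the criterion up to an error of $6\alpha_{m-1}^2$ in the angle sum. As a consequence, an open family of Lawlor necks minimizes area mod $2$. The general case remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout this paper, an unoriented surface is a rectifiable current mod $2$. Such a surface is area-minimizing if no competitor with the same boundary, orientable or not, has less area.

The simplest candidate for a singularity is the union of two distinct $m$-planes $P,Q$ through the origin. Up to isometry, the pair is determined by its characteristic angles
\[
0\le\alpha_1\le\dots\le\alpha_m\le\frac\pi2 .
\]
For oriented surfaces, the angle criterion of Lawlor \cite{L1} and Nance \cite{N} decides when the pair is area-minimizing. In particular, it is minimizing for every choice of orientations if and only if $\alpha_1+\dots+\alpha_m\ge\pi$.

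For unoriented surfaces, the corresponding problem goes back to Morgan's work \cite{M1,M2,M3}. The expected answer is that nonorientable competitors gain nothing.

\begin{conj}[Unoriented angle criterion]
$P\cup Q$ is area-minimizing mod $2$ if and only if $\alpha_1+\dots+\alpha_m\ge\pi$.
\end{conj}

Necessity follows from \cite{L1}. The difficulty with sufficiency is that Nance's calibrations cannot be integrated over a nonorientable competitor. For $m=2$ the conjecture concerns only orthogonal planes, and Morgan proved it by projections \cite{M1}. For $m\ge3$, the known sufficient conditions come from orthogonal projections \cite{M2,M3} and from Lawlor's vanishing retractions \cite{L2}.

There has been recent progress on other unoriented cones, namely the Veronese cone \cite{Liu} and White's cone over a M\"obius band \cite{GP}. There has also been progress on oriented cycles asymptotic to a pair of planes \cite{Lee,LW}. We know of no result in the literature that establishes mod $2$ minimality for a transverse pair with $m\ge3$ and angle sum exactly $\pi$.

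We prove the conjecture on an open set that crosses this threshold at every value of the largest angle.

\begin{thm}\label{main}
Let $m\ge13$. The unoriented angle criterion holds on an open set of pairs of $m$-planes that contains all pairs with $\alpha_1=\dots=\alpha_{m-1}$.
\end{thm}

The main step is the following explicit condition.

\begin{thm}\label{expl}
Assume
\begin{itemize}
\item $P,Q$ are $m$-planes with characteristic angles $\alpha_1\le\dots\le\alpha_m$,
\item $12\,\alpha_{m-1}\le\pi-\alpha_m$,
\item $(\alpha_1+\dots+\alpha_{m-1})^2\ge(\pi-\alpha_m)^2+16(\alpha_{m-1}-\alpha_1)^2$.
\end{itemize}
Then $P\cup Q$ is area-minimizing mod $2$.
\end{thm}

\begin{rem}
Since $\pi-\alpha_m\ge\pi/2$, the assumptions hold whenever
\[
\alpha_{m-1}\le\frac{\pi}{24}\qquad\text{and}\qquad \alpha_1+\dots+\alpha_m\ge\pi+6(\alpha_{m-1}-\alpha_1)^2 .
\]
Thus, as the second largest angle tends to zero, the conjecture holds up to a quadratically small error, uniformly in $m$ and $\alpha_m$.
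\end{rem}

\begin{rem}
The angles $(\frac{\pi}{2(m-1)},\dots,\frac{\pi}{2(m-1)},\frac\pi2)$ are covered. For this pair, both relative orientations give equality in the oriented criterion.
\end{rem}

A transverse pair with angle sum $\pi$ is the tangent cone at infinity of a smooth special Lagrangian submanifold diffeomorphic to $S^{m-1}\times\R$, called a Lawlor neck \cite{L1}.

\begin{cor}\label{necks}
Every Lawlor neck asymptotic to a pair in the open set of Theorem \ref{main} is area-minimizing mod $2$.
\end{cor}

\begin{rem}
We do not prove the full conjecture. Our results say nothing for $3\le m\le12$, or about pairs near the threshold with two large angles. The open set in Theorem \ref{main} comes from a compactness argument and is not explicit.
\end{rem}

\subsection{Sketch of proof}
Write the ambient space as $\C^{m-1}\times\C$, with the largest angle in the last factor. In the first factor, rotate $\R^{m-1}$ through the small angles. A tube around the cone so swept out carries a complex function $w$ and a map $U$ to $S^{m-2}$. We count the points of a competitor in the fibers of the two maps
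\[
(\re w,\ U,\ \re z_m),\qquad(\im w,\ U,\ \im z_m).
\]
Three facts give Theorem \ref{expl}:
\begin{enumerate}
\item the two Jacobians add up to at most $1$ on every $m$-plane;
\item they add up to $1+0$ on $P$, and to $\cos^2\alpha_m+\sin^2\alpha_m$ on $Q$;
\item $\re w$ is positive on $P$ and nonpositive on $Q$, so the images of the two planes do not cancel mod $2$.
\end{enumerate}
The supports of the two maps overlap, and in general both maps contribute on $Q$. This is what accommodates a large angle. For Theorem \ref{main}, we blow up a sequence of hypothetical counterexamples. The equality case in (1) forces the limit to be a Lawlor neck. The counterexamples are then orientable, which contradicts \cite{N}.

Bounding mod $2$ area by sums of projections is Morgan's method \cite{M1,M3}. Cutting off a retraction outside a conical tube is due to Lawlor \cite{L2}; see also \cite{L3}. Cones swept out by rotating planes appear in the construction of the necks in \cite{L1}.

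\section{Preliminaries and Lemmas}
\subsection{Mod $2$ currents}\label{cur}
Our reference is \cite[4.2.26]{F1}. We identify a rectifiable current mod $2$ with its underlying rectifiable set, so that the mass $\ms$ is Hausdorff measure.

Let $B_R$ be the ball of radius $R$ about the origin and $V_m$ the volume of the unit $m$-ball. Put $C_R=(P\cup Q)\cap B_R$. The pair is \emph{minimizing} if $\ms(T)\ge2V_m$ for every compactly supported rectifiable current $T$ mod $2$ with $\partial T=\partial C_1$. By orthogonal projection to $P+Q$, this property does not depend on the ambient dimension. We therefore work in $\C^m$, with
\[
P=\R^m,\qquad Q=e^{i\alpha_1}\R\times\dots\times e^{i\alpha_m}\R .
\]

In Section \ref{secmain} we use the following standard facts.
\begin{itemize}
\item Away from its boundary, a mod $2$ minimizer is stationary. It is a real analytic submanifold outside a closed singular set of dimension at most $m-2$ \cite{F2}.
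\item Minimizers with locally bounded mass subconverge to a minimizer, both as currents and as varifolds. The convergence is smooth near interior regular points of the limit \cite{A1}. If the boundaries converge smoothly, it is $C^1$ near boundary points at which the limit is a smooth manifold with boundary \cite{A2}.
\item An $(m-1)$-dimensional flat chain supported in an $\mathcal H^{m-1}$-null set vanishes \cite[4.1.20]{F1}. Hence orienting the regular set of a minimizer, when this is possible, gives an integral current with no additional boundary.
\end{itemize}

\subsection{Increasing the angles}
\begin{lem}\label{mono}
If $0<\alpha_j\le\alpha_j'\le\pi/2$ for all $j$ and the pair with angles $\alpha_j$ is minimizing, then so is the pair with angles $\alpha'_j$.
\end{lem}
\begin{proof}
For $c\in(-1,1)^m$, give $\R^m\times\R^m$ the Euclidean norm with square $\sum_j(p_j^2+2c_jp_jp_j'+p_j'^2)$. The two factors have characteristic angles $\arccos|c_j|$, and their unit spheres do not depend on $c$. Let $A(c)$ be the least mass of a mod $2$ current bounded by these two spheres. Then $A\le2V_m$, and the reflection $p_j'\mapsto-p_j'$ shows that $A$ is even in $c_j$.

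As a function of $c_j$ alone, the Gram matrix of $m$ independent vectors has the form $G+c_j(uv^T+vu^T)$ with $G$ positive definite. In terms of the inner product defined by $G^{-1}$, its determinant is
\[
\det G\cdot\big((1+c_j\langle u,v\rangle)^2-c_j^2|u|^2|v|^2\big).
\]
This is concave in $c_j$, and so is its square root. Thus the mass of each competitor is concave in $c_j$, and so is the infimum $A$. An even concave function is nonincreasing in $|c_j|$. Now change the angles one at a time.
\end{proof}

\subsection{Counting preimages}
We write $\xi$ for a unit simple $m$-vector, defined up to sign. In an integral over a current, $\xi$ is the tangent plane.

\begin{lem}\label{count}
Assume
\begin{itemize}
\item $O\subset\C^m$ is open and $M$ is an $m$-manifold with a volume form $\mu$,
\item $\Phi:O\to M$ is smooth, and preimages of compact sets are closed in $\C^m$,
\item $\Phi$ is injective on $(P\cup Q)\cap O$.
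\end{itemize}
Then every compactly supported rectifiable $T$ with $\partial T=\partial C_R$ mod $2$ satisfies
\[
\int_{T\cap O}|\Phi^*\mu(\xi)|\ge\int_{C_R\cap O}|\Phi^*\mu(\xi)| .
\]
\end{lem}
\begin{proof}
Let $D\Subset M$ be a coordinate ball. Choose a smooth map $g:M\to S^m$ that is constant outside $D$ and takes $D$ diffeomorphically to the complement of that constant value. By the second assumption, $g\circ\Phi$ extends by the constant to a smooth map on $\C^m$.

The cycle $T+C_R$ bounds an $(m+1)$-dimensional current, so its pushforward to $S^m$ is zero. Hence almost every point of $D$, and so of $M$, has the same number of preimages mod $2$ in $T$ as in $C_R$. A point of $\Phi(C_R\cap O)$ has exactly one preimage in $C_R$, so almost every such point has a preimage in $T$. The area formula finishes the proof.
\end{proof}

\subsection{Comass}
The next lemma is a case of the torus lemma of calibrated geometry; compare \cite{DHM}.

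\begin{lem}\label{torus}
Let $\omega_1,\omega_2$ be $k$-covectors on $\R^n$ such that $\omega_1\cos a+\omega_2\sin a$ has comass at most $L$ for every $a$. Then on $\R^n\times\R^2$, with coordinates $s_1,s_2$ on $\R^2$, every unit simple $(k+1)$-vector $\xi$ satisfies
\[
|(\omega_1\wedge ds_1)(\xi)|+|(\omega_2\wedge ds_2)(\xi)|\le L .
\]
\end{lem}
\begin{proof}
Choose an orthonormal basis $(v_i,u_i)\in\R^n\times\R^2$ of the plane $\xi$ with $u_i=0$ for $i\ge3$. For either sign, expanding gives
\[
|(\omega_1\wedge ds_1\pm\omega_2\wedge ds_2)(\xi)|\le L\big(|u_1||v_2|+|u_2||v_1|\big)\le L.\qedhere
\]
\end{proof}

\subsection{A tube around a rotating plane}\label{tube}
For the rest of this section we make the assumptions of Theorem \ref{expl}, and we assume $\alpha_1>0$. Put
\[
k=m-1,\quad\beta=\alpha_1+\dots+\alpha_k,\quad\lambda=\frac{\pi-\alpha_m}{\beta},\quad\gamma_j=\frac{\alpha_j}\beta,\quad\delta=\gamma_k-\gamma_1,
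\]
and $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_k)$. Then $\operatorname{tr}\Gamma=1$, and the assumptions read
\begin{equation}\label{hyp}
\gamma_k\le\frac\lambda{12},\qquad\lambda^2+16\delta^2\le1 .
\end{equation}
For $z\in\C^k$ and $t\in\R$, define $x,y,X,Y\in\R^k$ by
\[
x+iy=e^{-it\Gamma}z,\qquad X=\Gamma x,\qquad Y=\Gamma y .
\]

\begin{defn}
Let $I=[-\frac{\pi}{2\lambda},\frac{3\pi}{2\lambda}]$. The tube $W$ is the set of $z\in\C^k\setminus\{0\}$ for which some $t\in I$ satisfies
\begin{equation}\label{wdef}
X\cdot y=0,\qquad|y|^2\le12|X|^2 .
\end{equation}
\end{defn}
Note that \eqref{wdef} implies $X\ne0$ and $|Y|^2\le|X|^2/12$.

\begin{lem}\label{uniq}
For $z\in W$, the number $t$ is unique. The set $W$ is closed in $\C^k\setminus\{0\}$, and the functions $t$ and $q=|y|^2/|X|^2$ are continuous on $W$. The set $W^\circ=\{z\in W: q<12,\ t\notin\partial I\}$ is open in $\C^k$, and $t$ is smooth on $W^\circ$.
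\end{lem}
\begin{proof}
Let $t$ satisfy \eqref{wdef}, and let $x,y,X,Y$ be the values at $t$. Write $G(\tau)$ for the value of $X\cdot y$ at $t+\tau$. Since $G(0)=0$,
\[
-\frac{G(\tau)}\tau=\sum_j(X_j^2-Y_j^2)\frac{\sin2\gamma_j\tau}{2\gamma_j\tau}+2\sum_jX_jY_j\frac{\sin^2\gamma_j\tau}{\gamma_j\tau}.
\]
If $0<|\tau|\le2\pi/\lambda$, then $\gamma_j|\tau|\le\pi/6$ by \eqref{hyp}. The right side is therefore at least
\[
\Big(\frac{3\sqrt3}{2\pi}-\frac1{12}-\frac{\pi}{3\sqrt{12}}\Big)|X|^2>0 .
\]
This proves uniqueness. Closedness and continuity follow from uniqueness and the compactness of $I$. Finally, $G'(0)=|Y|^2-|X|^2\ne0$, so the implicit function theorem gives the last claim.
\end{proof}

From now on $t,x,y,X,Y$ are functions on $W$. Every $x\in\R^k\setminus\{0\}$ can be written uniquely as
\[
x=e^{(\log\rho)\Gamma}U,\qquad\rho>0,\quad U\in S^{k-1}.
\]
The functions $\rho,U$ are smooth, and $\rho\to0$ as $x\to0$. Let $\vol=dx_1\wedge\dots\wedge dx_k$, and let $\nu$ be the restriction of $\iota_X\vol$ to $S^{k-1}$. This is a volume form on the sphere. Since $\operatorname{tr}\Gamma=1$, we have
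\begin{equation}\label{polar}
\vol=d\rho\wedge U^*\nu,\qquad\iota_X\vol=\rho\,U^*\nu .
\end{equation}
We pull all of these objects back to $W$ by $x$, and keep the same names.

\subsection{The Jacobian estimate}
Put $h=1-q/12$, and define $k$-forms on $W^\circ$ by
\[
\omega_1=d(\rho h\cos\lambda t)\wedge U^*\nu,\qquad\omega_2=d(\rho h\sin\lambda t)\wedge U^*\nu .
\]

\begin{lem}\label{key}
For every $a\in\R$, the form $\omega=\omega_1\cos a+\omega_2\sin a$ has Euclidean norm at most $1$. The norm is less than $1$ where $q>0$.
\end{lem}
\begin{proof}
Write $c=\cos(\lambda t-a)$ and $s=\sin(\lambda t-a)$. By \eqref{polar},
\begin{equation}\label{om}
\omega=hc\,\vol+d(hc)\wedge\iota_X\vol .
\end{equation}
The norm of this form is invariant under dilations, so we compute at a point where $|X|=1$.

Define an orthonormal coframe $e_j,f_j$ by $e+if=e^{-it\Gamma}dz$. Then
\[
dx=e+Y\,dt,\qquad dy=f-X\,dt .
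\]
Put $b=|Y|^2\le q/144$. Differentiating $X\cdot y=0$ gives
\[
dt=\frac{Y\cdot e+X\cdot f}{1-b},\qquad K^2:=|dt|^2=\frac{1+b}{(1-b)^2}.
\]
Since $(1-b)^2\ge(1-3b)(1+b)$, we have
\begin{equation}\label{K}
K^{-2}\ge1-\frac q{48}.
\end{equation}

For a unit vector $v\in\R^k$,
\begin{equation}\label{vdx}
|v\cdot dx|^2=1+(v\cdot Y)^2\Big(\frac2{1-b}+K^2\Big)\le1+b\Big(\frac2{1-b}+K^2\Big)=K^2 .
\end{equation}
Choose an orthonormal basis $v_1,\dots,v_{k-1}$ of $X^\perp$ with $v_i\perp Y$ for $i\ge2$. Then $\iota_X\vol=\pm\bigwedge_i(v_i\cdot dx)$, and so
\begin{equation}\label{iota}
|\iota_X\vol|\le K .
\end{equation}

Next, $\vol=(X\cdot dx)\wedge\iota_X\vol$ and $dq=2\,y\cdot f-2q\,(\Gamma X)\cdot dx$. Thus \eqref{om} becomes $\omega=\eta\wedge\iota_X\vol$, where
\[
\eta=h\zeta-\frac c6\,y\cdot f+\frac{cq}6\,(\Gamma X)\cdot dx,\qquad\zeta=c\,X\cdot dx-\lambda s\,dt .
\]

Put $p=X\cdot Y$. Since $X\cdot y=0$, we can write $p=\sum_j(\gamma_j-\frac{\gamma_1+\gamma_k}2)X_jy_j$. Hence $|p|\le\delta\sqrt q/2$, and
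\[
4|s||p|\le16\delta^2s^2+\frac q{16}.
\]
Also, $\langle X\cdot dx,dt\rangle=p/(1-b)+pK^2$ has absolute value at most $2|p|K^2$. By \eqref{vdx} and \eqref{hyp},
\[
|\zeta|^2\le K^2\big(c^2+\lambda^2s^2+4|s||p|\big)\le K^2\Big(1+\frac q{16}\Big).
\]

The covector $y\cdot f$ has norm $\sqrt q$. It is orthogonal to $dt$ and to every $e_j$, hence to $\zeta$. By \eqref{vdx} and \eqref{hyp}, $|(\Gamma X)\cdot dx|\le K/12$. Together with \eqref{iota} and $K\ge1$, these bounds give
\[
|\omega|\le K^2\left(\sqrt{h^2\Big(1+\frac q{16}\Big)+\frac q{36}}+\frac q{72}\right).
\]
By \eqref{K}, it suffices to bound the square root by $1-5q/144$, strictly when $q>0$. With $u=q/12\in[0,1]$, this follows from
\[
\Big(1-\frac{5u}{12}\Big)^2-(1-u)^2\Big(1+\frac{3u}4\Big)-\frac u3=\frac{u\,(12+97u-108u^2)}{144}\ge\frac u{144}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{expl}}
\subsection{Two maps}
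Suppose first that $\alpha_1>0$. Define functions on $\C^k$ by
\[
F_1=\rho h\cos\lambda t\ \text{ on }W,\qquad F_2=\rho h\sin\lambda t\ \text{ on }W\cap\{0\le\lambda t\le\pi\},
\]
and let each be zero elsewhere. By Lemma \ref{uniq}, and because $\rho\to0$ at the origin, both functions are continuous. The sets $\{F_i\ne0\}$ lie in $W^\circ$.

Put $O_i=\{F_i\ne0\}\times\C\subset\C^m$. Let $M=(\R\setminus\{0\})\times S^{k-1}\times\R$, with the product $\mu$ of $\nu$ and the two length elements as volume form. Define smooth maps $\Phi_i:O_i\to M$ by
\[
\Phi_1=(F_1,\,U,\,\re z_m),\qquad\Phi_2=(F_2,\,U,\,\im z_m).
\]
Preimages of compact sets are closed in $\C^m$, since $|F_i|$ is bounded below on them. For a unit simple $m$-vector $\xi$ at a point of $\C^m$, set
\[
\J(\xi)=|\Phi_1^*\mu(\xi)|+|\Phi_2^*\mu(\xi)|,
\]
where the $i$-th term is zero outside $O_i$. On their domains,
\[
\Phi_1^*\mu=\omega_1\wedge d\re z_m,\qquad\Phi_2^*\mu=\omega_2\wedge d\im z_m .
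\]
Lemmas \ref{key} and \ref{torus} therefore give $\J\le1$.

\subsection{The images of the planes}
At a point $(x,r)\in P$ with $x\ne0$, we have $t=0$ and $h=1$. Such a point is not in $O_2$, and
\[
\Phi_1=(\rho,U,r).
\]
At a point $(e^{i\beta\Gamma}x,re^{i\alpha_m})\in Q$ with $x\neq0$, we have $t=\beta$, $\lambda t=\pi-\alpha_m$ and $h=1$. Hence
\[
\Phi_1=(-\rho\cos\alpha_m,\,U,\,r\cos\alpha_m),\qquad\Phi_2=(\rho\sin\alpha_m,\,U,\,r\sin\alpha_m).
\]
If $\alpha_m=\pi/2$, then $Q$ does not meet $O_1$ and only the second formula applies.

The first coordinate of $\Phi_1$ is positive on $P\cap O_1$ and negative on $Q\cap O_1$. It follows that each $\Phi_i$ is injective on $(P\cup Q)\cap O_i$. By \eqref{polar}, $\J=1$ almost everywhere on $P$, and $\J=\cos^2\alpha_m+\sin^2\alpha_m=1$ almost everywhere on $Q$.

Apply Lemma \ref{count} to both maps and add. Whenever $\partial T=\partial C_R$, we obtain
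\begin{equation}\label{cert}
\ms(T)\ge\int_T\J\ge2V_mR^m .
\end{equation}

If $\alpha_1=0$, replace each $\alpha_j$ by $\max(\alpha_j,\varepsilon)$. The assumptions persist for small $\varepsilon>0$. The old and new boundary spheres cobound a current whose mass tends to zero with $\varepsilon$, so minimality passes to the limit. This proves Theorem \ref{expl}.\qed

\subsection{The equality case}
The forms
\[
\varphi_+=\re(dz_1\wedge\dots\wedge dz_k\wedge dz_m),\qquad\varphi_-=\re(dz_1\wedge\dots\wedge dz_k\wedge d\bar z_m)
\]
have comass $1$ \cite{HL}.

\begin{lem}\label{equal}
Assume $m\ge13$, $\alpha_1=\dots=\alpha_{m-1}$ and $\sum_j\alpha_j=\pi$. If $\J(\xi)=1$, then $|\varphi_+(\xi)|=1$ or $|\varphi_-(\xi)|=1$.
\end{lem}
\begin{proof}
Here $\lambda=1$. By Lemmas \ref{key} and \ref{torus}, the base point lies in $W^\circ\times\C$ and has $q=0$. Normalize so that $|X|=1$. Then $dx=e$, $dt=X\cdot f$ and $dh=0$. By \eqref{om},
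\[
\omega_1+i\omega_2=e^{it}(\vol+i\,dt\wedge\iota_X\vol)=e^{it}\bigwedge_j\big(e_j+iX_j(X\cdot f)\big).
\]
Since $\operatorname{tr}\Gamma=1$, this is the pullback of $dz_1\wedge\dots\wedge dz_k$ by the orthogonal projection $\Pi$ of $\C^m$ onto the subspace where $f$ is parallel to $X$. Therefore $\J(\xi)\le\max_\pm|\varphi_\pm(\Pi\xi)|\le|\Pi\xi|$. If $\J(\xi)=1$, then $\Pi\xi=\xi$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{necks}}\label{secmain}
\subsection{Proof of Theorem \ref{main}}
Fix a vector of angles $\alpha=(a,\dots,a,\alpha_m)$. We show that the criterion holds near $\alpha$.

If $\sum\alpha_i<\pi$, nearby pairs are not minimizing by \cite{L1}. If $\sum\alpha_i>\pi$, any nearby vector $\alpha'$ dominates $(a',\dots,a',\alpha_m')$, where $a'=(\pi-\alpha_m')/(m-1)$. Theorem \ref{expl} applies to the latter vector because $m\ge13$, and Lemma \ref{mono} then applies to $\alpha'$.

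It remains to treat $\sum\alpha_i=\pi$. In this case $P,Q$ are transverse, and $P\cup Q$ is minimizing by Theorem \ref{expl}. Suppose that $Q_j\to Q$, and that the pairs $P\cup Q_j$ have angle sum at least $\pi$ but are not minimizing. Let $T_j$ be a mod $2$ minimizer bounded by the unit spheres of $P$ and $Q_j$, so that $\ms(T_j)<2V_m$.

We show that, along a subsequence, the regular set of $T_j$ is orientable. By Section \ref{cur}, $T_j$ is then an integral current bounded by the two spheres with some orientations. This contradicts the oriented angle criterion \cite{N}. We pass to subsequences without further mention.

\emph{Step 1: $T_j\to C_1$.}
Let $T$ be a limit. It is supported in $\overline B_1$ and has mass at most $2V_m$. Since $C_2$ is minimizing, so is $T'=T+(C_2\setminus C_1)$. The set $P\cap B_2$ remains connected when the singular set of $T'$ is removed, and $T'$ contains an open part of it. By analytic continuation, $T'$ contains $P\cap B_2$. The same holds for $Q$, and the mass bound gives $T=C_1$.

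Consequently, away from the origin, $T_j\to C_1$ in $C^1$ up to the boundary and smoothly in the interior.

\emph{Step 2: curvature decay.}
Let $|A|$ be the norm of the second fundamental form, with $|A|=\infty$ at singular points. We use the following observation.
\begin{itemize}
\item[$(*)$] If minimizers converge to two transverse planes, their curvature is not uniformly bounded near the intersection point.
\end{itemize}
Indeed, with bounded curvature they would contain graphs $C^1$-close to discs in the two planes. These graphs would cross and produce a singular point.

Let $p_j$ maximize $|A|$ on $T_j\cap\overline B_{1/2}$. By $(*)$ and Step 1, $|A|(p_j)\to\infty$ and $p_j\to0$. Let $r$ be the distance to $p_j$, and put
\[
r_j=\sup\Big(\big\{1/|A|(p_j)\big\}\cup\big\{r(p):p\in T_j,\ 0<r(p)\le\tfrac14,\ r(p)|A|(p)\ge1\big\}\Big).
\]
Then $r_j\to0$.

On $T_j\cap\{r_j<r\le1/4\}$ we have $|A|<1/r$. Simons' inequality \cite{S} gives
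\[
\Delta|A|\ge-2|A|^3\ge-2r^{-2}|A|\qquad\text{where }A\ne0.
\]
On a minimal submanifold, $\Delta r^{-\kappa}\le-\kappa(m-2-\kappa)r^{-\kappa-2}$ for $\kappa>0$. The coefficient $\kappa(m-2-\kappa)$ exceeds $2$ for $\kappa=1/2$ and for $\kappa=m-3$. Hence the quotient of $|A|$ by a positive combination of $r^{-1/2}$ and $r^{3-m}$ has no positive interior maximum. Apply this on $\{s\le r\le1/4\}$ and let $s\downarrow r_j$. We get
\begin{equation}\label{decay}
|A|\le\varepsilon_jr^{-1/2}+r_j^{m-4}r^{3-m}\qquad\text{for }r_j<r\le\tfrac14,
\end{equation}
where $\varepsilon_j=\max_{r=1/4}|A|\to0$.

\emph{Step 3: the intermediate scales.}
Let $0<s_j\le1/4$, with $s_j\to0$ and $r_j/s_j\to0$. By the monotonicity formula, $(T_j-p_j)/s_j$ subconverges to an entire minimizer whose mass ratios about the origin are at most $2$. By \eqref{decay}, the limit is smooth and totally geodesic outside the origin. It is singular at the origin, because $s_j|A|(p_j)\to\infty$. It is therefore a pair of planes meeting only at the origin.

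Together with Step 1, this yields $R_0\ge2$ such that, for large $j$, we have $|\nabla r|\ge1/2$ on $T_j\cap\{R_0r_j<r\le1/4\}$. Thus $T_j\cap\{r>R_0r_j\}$ consists of two annuli, each diffeomorphic to the product of $S^{m-1}$ and an interval. If $r_j=0$, then $T_j\setminus\{p_j\}$ is orientable, as required. So assume $r_j>0$.

Integrate \eqref{decay} along the gradient lines of $r$. This shows that the tangent planes of the two annuli are within
\begin{equation}\label{tilt}
o(1)+C(r_j/r)^{m-4}
\end{equation}
of $P$ and of $Q$, respectively.

\emph{Step 4: the blow-up.}
Let $N$ be a limit of $(T_j-p_j)/r_j$. It is an entire mod $2$ minimizer.

We claim that $N$ is not a translate of $P\cup Q$. If $r_j=1/|A|(p_j)$, the rescaled currents have curvature at most $1$ on larger and larger balls, and the claim follows from $(*)$. Otherwise, they have curvature at least $1$ both at the origin and at a point at distance $1$ from it. This is incompatible with smooth convergence to planes away from a single point.

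By Step 3 and \eqref{tilt}, outside a compact set $N$ consists of two graphs, over $P$ and over $Q$, with $|Du|=O(r^{4-m})$. Each graphing function $u$ equals a constant plus $O(r^{5-m})$. Since $P\oplus Q=\C^m$, we can translate $N$ so that both constants vanish.

For large $R$, let $N_R$ be the compact part of $N$ bounded by the graphs over the spheres of radius $2R$. Interpolating between $u$ and $0$ over the annuli $R\le r\le2R$ changes area by $O(R^{8-m})=o(1)$. We use this in two ways.
\begin{itemize}
\item Bending $C_{2R}$ to have boundary $\partial N_R$ gives $\ms(N_R)\le2V_m(2R)^m+o(1)$, because $N$ is minimizing.
\item Flattening the outer part of $N_R$ then gives a current $N_R'$ with $\partial N_R'=\partial C_{2R}$ and $\ms(N_R')\le2V_m(2R)^m+o(1)$.
\end{itemize}
By \eqref{cert}, $\int_{N_R'}(1-\J)\to0$ as $R\to\infty$. The integrand is nonnegative, and $N'_R$ agrees with $N$ in $B_R$. Hence $\J=1$ almost everywhere on $N$.

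\emph{Step 5: orientability.}
By Lemma \ref{equal}, $(\varphi_+(\xi)^2-1)(\varphi_-(\xi)^2-1)=0$ on the regular set of $N$. By analyticity, one of the two factors vanishes identically on each component. So each component can be oriented to be calibrated by $\varphi_+$ or by $\varphi_-$. By Section \ref{cur}, it is then a calibrated integral cycle.

By monotonicity, each such cycle has density at infinity at least $1$, with equality only for a plane. The total density is $2$, and $N$ is not a pair of planes. Hence the regular set of $N$ is connected. Thus $N$ and its tangent cone at infinity, an oriented sum of $P$ and $Q$, are calibrated by $\varphi_+$ or by $\varphi_-$.

With its standard orientation, $Q$ has $\varphi_+(Q)=-1$ and $\varphi_-(Q)=-\cos2\alpha_m$. The orientations selected by $\varphi_+$ give equality in the oriented angle criterion. The form $\varphi_-$ can occur only if $\alpha_m=\pi/2$, and then both relative orientations give equality.

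We now use the theorem of Li and Wang \cite{LW}. Let two transverse oriented $m$-planes in $\R^{2m}$ satisfy equality in the angle criterion. Then any stationary integral cycle whose tangent cone at infinity is their sum, both as a current and as a varifold, is a translate of that sum or of a Lawlor neck.

It follows that $N$ is a translate of a Lawlor neck, so it is smooth and orientable. The convergence to $N$ is then smooth on compact sets. Hence $T_j\cap\{r\le2R_0r_j\}$ is smooth and orientable for large $j$. By Step 3, $T_j$ is obtained from this set by attaching collars to its two boundary spheres. So $T_j$ is orientable, which is the required contradiction.\qed

\subsection{Proof of Corollary \ref{necks}}
Let $L$ be the neck, centered at the origin. By its construction \cite{L1}, $L$ and the suitably oriented planes $P,Q$ are calibrated by one constant form $\varphi$. Its two ends are graphs over $P$ and $Q$ with $|u|+r|Du|=O(r^{2-m})$.

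Flatten the ends over $R\le r\le2R$ to obtain an oriented surface $L_R$ with boundary $\partial C_{2R}$. On the modified part, the tangent planes are within $O(R^{1-m})$ of maximum points of $\varphi$. So $1-\varphi(\xi)=O(R^{2-2m})$ there. Stokes' theorem gives
\[
\ms(L_R)=2V_m(2R)^m+O(R^{2-m}).
\]
Suppose a compactly supported modification mod $2$ lowered the area of $L$. For large $R$, the same modification of $L_R$ would have mass less than $2V_m(2R)^m$. This contradicts Theorem \ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{A1} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972).
\bibitem{A2} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. \textbf{101} (1975).
\bibitem{DHM} J. Dadok, R. Harvey and F. Morgan, \emph{Calibrations on $\R^8$}, Trans. Amer. Math. Soc. \textbf{307} (1988).
\bibitem{F1} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
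\bibitem{F2} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76} (1970).
\bibitem{GP} M. A. M. Guaraco and D. Parise, \emph{White's cone over the M\"obius band is area-minimising}, arXiv:2609.24909.
\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982).
\bibitem{L1} G. Lawlor, \emph{The angle criterion}, Invent. Math. \textbf{95} (1989).
\bibitem{L2} G. Lawlor, \emph{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer. Math. Soc. \textbf{91} (1991), no. 446.
\bibitem{L3} G. Lawlor, \emph{Proving area minimization by directed slicing}, Indiana Univ. Math. J. \textbf{47} (1998).
\bibitem{Lee} J. Lee, \emph{Stationary integral cycles asymptotic to a pair of oriented $n$-planes in $\R^{2n}$}, arXiv:2610.37816.
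\bibitem{LW} X. Li and Z. Wang, \emph{Stationary integral cycles asymptotic to a pair of transverse oriented $n$-planes at infinity}, arXiv:2611.14410.
\bibitem{Liu} Z. Liu, \emph{Area-minimizing submanifolds are not generically smooth, except for geodesics, minimal surfaces, and minimal hypersurfaces}, arXiv:2607.24735.
\bibitem{M1} F. Morgan, \emph{On the singular structure of two-dimensional area minimizing surfaces in $\R^n$}, Math. Ann. \textbf{261} (1982).
\bibitem{M2} F. Morgan, \emph{Examples of unoriented area-minimizing surfaces}, Trans. Amer. Math. Soc. \textbf{283} (1984).
\bibitem{M3} F. Morgan, \emph{Calibrations modulo $\nu$}, Adv. Math. \textbf{64} (1987).
\bibitem{N} D. Nance, \emph{Sufficient conditions for a pair of $n$-planes to be area-minimizing}, Math. Ann. \textbf{279} (1987).
\bibitem{S} J. Simons, \emph{Minimal varieties in riemannian manifolds}, Ann. of Math. \textbf{88} (1968).
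\end{thebibliography}
\end{document}
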